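\documentclass[a4paper,11pt,DIV=14,parskip=half-,abstract=true]{scrartcl}

\usepackage[centertags]{amsmath}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,cite}
\usepackage[colorlinks]{hyperref}

\title{Conical ends of Ricci shrinkers without pseudolocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathsf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\reg}{\mathcal{R}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\act}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
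\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Bertellotti and Buzano that a limit of Ricci shrinkers acquires no new asymptotically conical ends, and of the result on which it rests: a nearly conical annulus far from the basepoint opens into an asymptotically conical end. A Riccati equation and the elliptic maximum principle replace the pseudolocality theorem. No heat kernel, entropy or compactness theorem for Ricci flows is used.
\end{abstract}

\section{Introduction and main results}

A \emph{Ricci shrinker} $(M,g,f)$ consists of a complete connected Riemannian manifold of dimension $n\geq 2$ and a smooth function $f$ with
\begin{equation}\label{eq.shrinker}
\Ric+\nabla^2 f=\tfrac12 g.
\end{equation}
Writing $S$ for the scalar curvature, we add a constant to $f$ so that
\begin{equation}\label{eq.norm}
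S+|\nabla f|^2=f,
\end{equation}
and we set $\varrho=2\sqrt f$. Up to a bounded error, $\varrho$ is the distance from a minimum point of $f$, called the basepoint. Shrinkers arise as blow-up limits of the Ricci flow \cite{EMT}, and their ends describe how a singular region is attached to the rest of the flow.

Asymptotically conical ends are especially rigid. Kotschwar-Wang \cite{KW} showed that such an end is determined by its cone, and Munteanu-Wang \cite{MW} showed that a shrinker is asymptotically conical if its Ricci curvature tends to zero at infinity. Bertellotti-Buzano \cite{BB} studied how these ends behave along convergent sequences. The limits provided by the compactness theory of \cite{HM,LLW} may be singular, so we work in the following setting.

A \emph{singular Ricci shrinker} is a locally compact metric space $\X$ which is the completion of a connected Riemannian manifold $(\reg,g)$, open in $\X$, on which \eqref{eq.shrinker} holds and $S\geq0$. If smooth shrinkers $(M_i,g_i,f_i)$ converge to $\X$ in the \emph{pointed singular Cheeger-Gromov sense}, then there are open sets $U_i$ exhausting $\reg$ and embeddings $\phi_i\colon U_i\to M_i$ with
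\begin{equation}\label{eq.conv}
(\phi_i^*g_i,\phi_i^*f_i)\to(g,f)\quad\text{in } C^\infty_{\mathrm{loc}}(\reg).
\end{equation}
Definitions 1.1 and 2.3 of \cite{BB} contain further requirements, which we will not need. The potential is normalised differently there, but $\varrho$ is the same function, and \eqref{eq.conv} persists when one passes to the normalisation \eqref{eq.norm}.

For a closed connected Riemannian manifold $\Sigma$, let $\cone_\Sigma(a,b)$ be $(a,b)\times\Sigma$ with the cone metric $g_c=d\rr^2+\rr^2g_\Sigma$. Norms and derivatives on it refer to $g_c$.

\begin{defn}\label{def.conical}
An \emph{end} $\e$ of $\X$ is a choice of a component $\e(K)$ of $\X\setminus K$ for each compact $K$, such that $\e(K')\subseteq\e(K)$ whenever $K\subseteq K'$. It is \emph{asymptotically conical} if, for some $K$, $\Sigma$ and $a>0$, there is a diffeomorphism $\Phi\colon\cone_\Sigma(a,\infty)\to\e(K)\subseteq\reg$ such that $|\Phi^*g-g_c|$ is bounded and
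\begin{equation}\label{eq.conical}
\rr^j|\nabla^j(\Phi^*g-g_c)|\to0\quad\text{uniformly as }\rr\to\infty
\end{equation}
for $j=0,1,2$. We write $\mathcal E_c(\X)$ for the set of these ends.
\end{defn}

The argument in \cite{BB} also uses two derivatives. The ends that we construct satisfy \eqref{eq.conical} for all $j$, so any higher order could be required instead. Our goal is a simpler proof of the following result.

\begin{theorem}[Theorem 1.6 in \cite{BB}]\label{thm.limit}
If smooth $n$-dimensional Ricci shrinkers $M_i$ converge in the pointed singular Cheeger-Gromov sense to an $n$-dimensional singular Ricci shrinker $\X$, then
\begin{equation*}
\#\mathcal E_c(\X)\leq\liminf_{i\to\infty}\#\mathcal E_c(M_i).
\end{equation*}
\end{theorem}

The convergence only transfers a bounded piece of each conical end to $M_i$. The difficulty is to show that such a piece controls everything that lies beyond it.

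\begin{defn}\label{def.near}
An open set $\Omega\subseteq M$ is \emph{$C^2$-near to} $\cone_\Sigma(a,b)$ if some diffeomorphism $\Phi\colon\cone_\Sigma(a,b)\to\Omega$ satisfies $\sup a^j|\nabla^j(\Phi^*g-g_c)|<\frac12$ for $j=0,1,2$.
\end{defn}

\begin{theorem}[Theorem 1.8 in \cite{BB}]\label{thm.annulus}
For every closed connected $(n-1)$-dimensional Riemannian manifold $\Sigma$ there is $a_*=a_*(n,\Sigma)$ such that the following holds whenever $a,\alpha\geq a_*$, $b\geq3a$ and $\beta\geq3\alpha$. Assume that an open subset $\Omega$ of a smooth $n$-dimensional Ricci shrinker $M$ is $C^2$-near to $\cone_\Sigma(a,b)$ and contains a component $V\neq\emptyset$ of $\{\alpha<\varrho<\beta\}$. Then $M$ is non-compact, and exactly one of its ends satisfies $V\subseteq\e(\{\varrho\leq\alpha\})$. This end is asymptotically conical, and $f$ has no critical point in $\e(\{\varrho\leq\alpha\})$.
\end{theorem}

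In \cite{BB}, Theorem \ref{thm.annulus} is deduced from the pseudolocality theorem of Li-Wang \cite[Theorem 1.6]{LW2}, which carries the analytic weight of the proof. The forward half of that theorem would suffice. Even this half \cite[Theorem 24]{LW1} requires a heat kernel theory and a differential Harnack inequality without curvature bounds, followed by the blow-up argument of Perelman \cite[Section 10]{Per}. The recent proofs of pseudolocality by He-Yan \cite{HY} for compact flows and by Huang-Peng \cite{HP} for complete flows also rely on the conjugate heat equation, entropy and compactness.

We instead prove the required curvature estimate directly. Call a point $y\in M$ \emph{$\eps$-Euclidean} if there is an embedding $\chi\colon\{\xi\in\R^n:|\xi|<1/\eps\}\to M$ with $\chi(0)=y$ and $|\chi^*g-g_{\R^n}|\leq\eps$.

\begin{theorem}\label{thm.decay}
Let $0<\eps\leq\eps_0(n)$ and $s_0\geq1/\eps$, and let $N$ be a component of $\{s_0\leq f\leq4s_0\}$ in a smooth $n$-dimensional Ricci shrinker. Assume that $|\Rm|\leq\eps$ on $N$ and that all points of $N\cap\{f=2s_0\}$ are $\eps$-Euclidean. Then
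\begin{equation}\label{eq.decay}
|\Rm|\leq\frac{6\eps s_0}{f+s_0}
\end{equation}
on the component $E$ of $\{f\geq s_0\}$ that contains $N$.
\end{theorem}

The proof is an induction on the level of $f$. Suppose that \eqref{eq.decay} holds up to level $s$. We know nothing about $\Rm$ further out, but \eqref{eq.norm} still bounds $S$ and $|\nabla f|$. This is enough to join any point at distance $O(s^{-1/4})$ from that level to the controlled region by a curve of negligible reduced length. The reduced volume based at such a point is therefore almost one, which forces the crude bound $|\Rm|\leq c(n)s$ on the layer $s\leq f\leq s+s^{1/4}$. Across this layer, the drift in the elliptic equation for $\Rm$ damps the outer boundary values by the factor $\exp(-s^{1/4}/2)$. The maximum principle then gives \eqref{eq.decay} up to level $s+1$. Apart from basic facts about shrinkers, the only estimate we quote is Shi's.

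Several ingredients have a history. The reduced volume and its monotonicity are due to Perelman \cite[Section 7]{Per}; see \cite[Chapter 7]{CCG1} for computations on solitons. That an almost maximal reduced volume bounds the curvature was shown, under various hypotheses, by Ni \cite{Ni}, Yokota \cite{Yok} and Cheng-Zhang \cite{ChZ}. We need only a pointwise version, which we read off from the Riccati equation. Bamler \cite{Bam} combines such a gap theorem with test curves whose initial segment is controlled by a scalar curvature bound. Barriers depending on $f$ were used by Munteanu-Wang \cite{MW} to obtain quadratic decay from smallness near infinity, and the construction of the cone from quadratic decay is that of \cite[Section 2.2]{KW}. Our passage from Theorem \ref{thm.annulus} to Theorem \ref{thm.limit} shortens the one in \cite{BB} but follows its idea. What is new, to our knowledge, is the induction across thin layers, which makes pseudolocality unnecessary. The other counting theorems of \cite{BB} rest on volume comparison and Morse theory alone, and we do not revisit them.

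Section \ref{sec.prelim} lists the standard facts that we use, and Section \ref{sec.volume} develops the reduced volume of a shrinker from scratch. Theorem \ref{thm.decay} is proved in Section \ref{sec.decay}. Theorems \ref{thm.annulus} and \ref{thm.limit} follow in Sections \ref{sec.annulus} and \ref{sec.limit}.

\section{Preliminaries on Ricci shrinkers}\label{sec.prelim}

On a smooth Ricci shrinker, $S\geq0$ by \cite{Chen} and $f$ is proper by \cite{CZ}. Hence $|\nabla f|^2\leq f$, the function $\varrho$ is $1$-Lipschitz, and the flow $\varphi_t$ of $\nabla f$ exists for all $t\in\R$. Equation \eqref{eq.shrinker} says that
\begin{equation}\label{eq.lie}
\partial_t\varphi_t^*g=\varphi_t^*(g-2\Ric).
\end{equation}
Equivalently, $g_t=(1-t)\psi_t^*g$ with $\psi_t=\varphi_{-\log(1-t)}$ is a Ricci flow for $t<1$.

The operator $\Delta_f=\Delta-\nabla_{\nabla f}$ satisfies $\Delta_ff=\frac n2-f$ and $\Delta_f\Rm=\Rm+\Rm*\Rm$, see for example \cite[Section 2]{MW}. Throughout, we write $u=|\Rm|$. By Kato's inequality, we can fix $A=A(n)\geq1$ such that
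\begin{equation}\label{eq.u}
S\leq Au,\qquad|\Ric|\leq Au,\qquad\Delta_fu\geq u-Au^2\quad\text{where }u>0.
\end{equation}

We use the basic product structure from Morse theory in the following form.

\begin{lemma}\label{lem.product}
Let $I$ be an interval. If a component of $f^{-1}(I)$ contains no critical point, then the flow of $\nabla f/|\nabla f|^2$ identifies it with $\Gamma\times I$, where $\Gamma$ is a component of a level set and $f$ is the second coordinate. Conversely, if the flow lines through a component $\Gamma$ of a level set exist for all values of $f$ in $I$, then for these values they sweep out a component of $f^{-1}(I)$.
\end{lemma}

\begin{proof}
Along the flow, $f$ increases at unit rate. Since $f$ is proper, a flow line in a component without critical points extends over all of $I$. The set swept out by the compact hypersurface $\Gamma$ is connected, and it is both open and closed in $f^{-1}(I)$.
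\end{proof}

\begin{prop}[Shi \cite{Shi}; see Chapter 14 in \cite{CCG2}]\label{prop.shi}
Let $(g_t)_{t\in[0,T]}$, $T\leq1$, be a possibly incomplete $n$-dimensional Ricci flow with $|\Rm|\leq\Lambda$. If $B_{g_0}(x,r)$ is relatively compact, then $|\nabla^j\Rm|(x,t)\leq C(n,j,\Lambda,r)\,t^{-j/2}$ for all $j$ and all $t\in(0,T]$.
\end{prop}

\begin{cor}\label{cor.shi}
If $u+f\leq\Lambda r^{-2}$ on a ball $B(x,r)$ in a Ricci shrinker, where $\Lambda\geq1$, then $|\nabla\Rm|\leq C(n,\Lambda)r^{-3}$ on $B(x,r/2)$.
\end{cor}

\begin{proof}
Since $|\nabla f|\leq\sqrt\Lambda/r$ on $B(x,r)$, the map $\psi_t$ sends $B(x,3r/4)$ into $B(x,r)$ for $-r^2/(4\sqrt\Lambda)\leq t\leq0$. For these times, $|\Rm(g_t)|\leq\Lambda r^{-2}$ on $B(x,3r/4)$, and so the metrics $g_t$ are uniformly equivalent there. Rescale by $r^{-2}$ and apply Proposition \ref{prop.shi}.
\end{proof}

\section{The reduced volume of a Ricci shrinker}\label{sec.volume}

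Fix $x\in M$ and $\theta\in(0,\pi/2)$. The \emph{action} of a curve $\gamma\colon[0,\theta]\to M$ is
\begin{equation}\label{eq.action}
\act(\gamma)=\int_0^\theta\Big(\tfrac14\big|\gamma'+2\tan\sigma\,\nabla f\big|^2+S\tan^2\sigma\Big)d\sigma
=f(\gamma(\theta))\tan\theta+\int_0^\theta L\,d\sigma,
\end{equation}
where $L=\frac14|\gamma'|^2-f$. The two expressions agree because, by \eqref{eq.norm}, the first integrand equals $L+(f\tan\sigma)'$. Set
\begin{equation*}
\ell(y)=\cot\theta\,\inf\{\act(\gamma):\gamma(0)=x,\ \gamma(\theta)=y\},\qquad
\V(x,\theta)=(4\pi\sin^2\theta)^{-n/2}\int_Me^{-\ell}\,d\nu_g.
\end{equation*}
After the substitution $\tau=\tan^2\theta$ and a pull-back by $\psi_{-\tau}$, these are Perelman's reduced distance and reduced volume based at $(x,0)$. We will not need this identification.

Minimising curves exist. Indeed, $\langle\nabla\varrho,\nabla f\rangle\geq0$ gives $(\varrho\circ\gamma)'\leq|\gamma'+2\tan\sigma\,\nabla f|$ almost everywhere. A minimising sequence thus stays in a compact set and is bounded in $H^1$, so the direct method applies. By the second expression in \eqref{eq.action}, every minimiser is one of the solutions $\gamma_v$ of
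\begin{equation}\label{eq.newton}
\gamma''=-2\nabla f,\qquad\gamma(0)=x,\quad\gamma'(0)=v\in T_xM.
\end{equation}
These exist for all time, since $\frac14|\gamma'|^2+f$ is conserved and $f\geq0$.

Write $Y(\sigma)=\partial\gamma_v(\sigma)/\partial v$ as a matrix in a parallel orthonormal frame along $\gamma_v$. Linearising \eqref{eq.newton} and using \eqref{eq.shrinker}, we get
\begin{equation}\label{eq.jacobi}
Y''+(I+P)Y=0,\quad Y(0)=0,\quad Y'(0)=I,\qquad\text{where } P=R(\cdot,\gamma')\gamma'-2\Ric.
\end{equation}
As long as $\det Y>0$, define
\begin{equation*}
W=Y'Y^{-1}-\cot\sigma\,I,\qquad\ell_v=f+\cot\sigma\int_0^\sigma L,\qquad m_v=\log\frac{\det Y}{\sin^n\sigma}-\ell_v,
\end{equation*}
where $f$ and $L$ are evaluated along $\gamma_v$. The matrix $W$ is symmetric because $P$ is. All three quantities extend smoothly to $\sigma=0$, with $m_v(0)=-|v|^2/4$.

\begin{lemma}\label{lem.monotone}
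We have
\begin{equation}\label{eq.riccati}
(\sin^2\sigma\,W)'=-\sin^2\sigma\,(P+W^2),\qquad(\sin^2\sigma\,m_v')'=-\sin^2\sigma\,|W|^2.
\end{equation}
In particular, $m_v$ is non-increasing.
\end{lemma}

\begin{proof}
The first identity is the Riccati form of \eqref{eq.jacobi}. Along $\gamma_v$, we have $L'=-2f'$ and
\begin{equation*}
f''=\nabla^2f(\gamma',\gamma')-2|\nabla f|^2=\tfrac12|\gamma'|^2-\Ric(\gamma',\gamma')-2f+2S=2L-\tr P.
\end{equation*}
Differentiating $\sin^2\sigma\,\ell_v'=\sin^2\sigma\,f'+\sin\sigma\cos\sigma\,L-\int_0^\sigma L$ therefore gives
\begin{equation*}
(\sin^2\sigma\,\ell_v')'=\sin^2\sigma\,(f''-2L)=-\sin^2\sigma\,\tr P.
\end{equation*}
Subtract this from the trace of the first identity, and use $m_v'=\tr W-\ell_v'$.
\end{proof}

Let $G\subseteq T_xM$ be the closed set of vectors $v$ for which $\gamma_v|_{[0,\theta]}$ is minimising. For $v\in G$ we have $\ell(\gamma_v(\theta))=\ell_v(\theta)$. Moreover $\det Y>0$ on $(0,\theta)$, since a minimiser has no interior conjugate points. The map $v\mapsto\gamma_v(\theta)$ sends $G$ onto $M$, so the area formula and Lemma \ref{lem.monotone} yield
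\begin{equation}\label{eq.area}
\V(x,\theta)\leq(4\pi)^{-n/2}\int_Ge^{m_v(\theta)}\,dv\leq(4\pi)^{-n/2}\int_{T_xM}e^{-|v|^2/4}\,dv=1.
\end{equation}
Here $e^{m_v(\theta)}=0$ if $\det Y(\theta)=0$. Curvature at $x$ causes a definite loss in this inequality.

\begin{prop}\label{prop.gap}
For every $\Lambda\geq1$ there is $\eta=\eta(n,\Lambda)>0$ such that the following holds. If $r\leq\min\{1,\theta\}$, $u(x)=r^{-2}$, and $u+f\leq\Lambda r^{-2}$ on $B(x,r)$, then $\V(x,\theta)\leq1-\eta$.
\end{prop}

\begin{proof}
All constants in this proof depend only on $n$ and $\Lambda$. We have $P(0)=R(\cdot,v)v-2\Ric$. The expression $\max_{|v|\leq1}|R(\cdot,v)v-2\Ric|$ is a norm on the space of algebraic curvature tensors, and $P(0)$ is $Cr^{-2}$-Lipschitz in $v$ for $|v|\leq2$. Hence there are a constant $\kappa>0$ and a ball $D\subseteq\{|v|\leq2\}$ of radius $\kappa$ on which $|P(0)|\geq\kappa r^{-2}$.

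Let $v\in D$ and $0\leq\sigma\leq\lambda r$, where $\lambda\in(0,1)$ is a sufficiently small constant. Since $|\gamma_v''|\leq2\sqrt\Lambda/r$ in $B(x,r)$, the curve has speed at most $3$ and stays in $B(x,r/2)$. Thus $|P|\leq Cr^{-2}$, and $|P'|\leq Cr^{-3}$ by Corollary \ref{cor.shi}. Equation \eqref{eq.jacobi} gives $Y=\sigma I+O(\sigma^3r^{-2})$ and $Y'=I+O(\sigma^2r^{-2})$, whence $W=O(\sigma r^{-2})$. For small $\lambda$, it follows that
\begin{equation*}
|P+W^2-P(0)|\leq C\lambda r^{-2}\leq\tfrac12\kappa r^{-2}.
\end{equation*}
Integrating the two identities \eqref{eq.riccati} in turn, and using $\sin\zeta/\sin\sigma\geq\zeta/\sigma$ for $0\leq\zeta\leq\sigma$, we obtain
\begin{equation*}
|W|\geq\frac{\kappa\sigma}{6r^2},\qquad-m_v'\geq\frac{\kappa^2\sigma^3}{180r^4}.
\end{equation*}
Therefore $m_v(\theta)\leq m_v(\lambda r)\leq-|v|^2/4-\kappa^2\lambda^4/720$ for $v\in D\cap G$. The vectors in $D\setminus G$ contribute nothing to the first integral in \eqref{eq.area}. Since the Gaussian measure of $D$ is bounded from below, the proposition follows.
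\end{proof}

\section{Proof of Theorem \ref{thm.decay}}\label{sec.decay}

\begin{proof}[Proof of Theorem \ref{thm.decay}]
We take $\eps$ small in terms of $n$. The symbol $o(1)$ denotes a quantity bounded by a function of $n$ and $\eps$ alone that tends to zero with $\eps$.

Put $h=s_0/(f+s_0)$. For $s\geq4s_0$, let $E_s$ be the component of $\{s_0\leq f\leq s\}$ containing $N$, and consider the statement
\begin{equation}\label{eq.induction}
u\leq6\eps h\quad\text{on }E_s.
\end{equation}
It holds for $s=4s_0$, because $h\geq1/5$ on $N$. Whenever it holds, we have $S\leq6A\eps$ and $|\nabla f|^2\geq f/2$ on $E_s$, so $E_s$ is a product as in Lemma \ref{lem.product}. We assume \eqref{eq.induction} for some $s$ and prove it for $s+1$. This suffices, since $E=\bigcup_sE_s$ then follows from the same lemma.

Set $\delta=2s^{-1/4}$ and let $z$ be any point of $E_s\cap\{f=s\}$. As $s\geq1/\eps$ and $\varrho$ is $1$-Lipschitz, we have $f\leq2s$ on $\overline B(z,2\delta)$.

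\begin{claim}\label{claim.volume}
There is $\theta\in[\pi/4,\pi/2)$ such that $\V(x,\theta)\geq1-o(1)$ for all $x\in B(z,2\delta)$.
\end{claim}

\begin{proof}
Along any segment of a flow line of $\nabla f$ in $E_s$, we have $dt=df/|\nabla f|^2\leq2\,df/f$. Hence
\begin{equation*}
\int|\Ric|\,dt\leq\int_{s_0}^\infty\frac{6A\eps s_0}{f}\cdot\frac{2\,df}{f}=12A\eps,
\end{equation*}
and \eqref{eq.lie} implies
\begin{equation}\label{eq.distortion}
\|d\varphi_t(p)\|\leq(1+o(1))\,e^{t/2}\quad\text{if }p\in E_s,\ t\geq0\text{ and }f(\varphi_t(p))\leq s.
\end{equation}

Write $z=\varphi_T(y)$ with $y\in N\cap\{f=2s_0\}$, and let $\chi$ be an $\eps$-Euclidean chart at $y$. From $|\nabla f|^2\leq f$ we get $e^T\geq s/(2s_0)\geq2$. Define
\begin{equation*}
\sigma_0=s^{-3/8},\qquad\cos\theta=e^{-T/2}\cos\sigma_0,\qquad t(\sigma)=2\log\frac{\cos\sigma}{\cos\theta}.
\end{equation*}
Then $\theta\geq\pi/4$, $t(\sigma_0)=T$, $t(\theta)=0$ and $t'=-2\tan\sigma$. Because $\varrho$ is $1$-Lipschitz and $s_0\geq1/\eps$, the chart $\chi$ maps the ball $|\xi|\leq\eps^{-1/10}$ into $N$. For $\xi$ in this ball, join $z$ to $\chi(\xi)$ by the curve
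\begin{equation*}
\gamma(\sigma)=\varphi_{t(\sigma)}\circ\chi\Big(\frac{\tan\sigma-\tan\sigma_0}{\tan\theta-\tan\sigma_0}\,\xi\Big),\qquad\sigma_0\leq\sigma\leq\theta.
\end{equation*}
At every $\sigma$ with $f(\gamma(\sigma))\leq s$, estimate \eqref{eq.distortion} and $\tan\theta\geq1$ give
\begin{equation}\label{eq.speed}
|\gamma'+2\tan\sigma\,\nabla f|\leq(1+o(1))\,\frac{\cos\sigma}{\cos\theta}\cdot\frac{|\xi|}{\cos^2\sigma\tan\theta}=(1+o(1))\,\frac{|\xi|}{\sin\theta\cos\sigma}.
\end{equation}
In particular, whenever $f(\gamma(\sigma))=s$, we have
\begin{equation*}
(f\circ\gamma)'\leq\frac{|\nabla f|}{\cos\sigma}\big(2|\xi|-2|\nabla f|\sin\sigma_0\big)\leq\frac{|\nabla f|}{\cos\sigma}\big(2s^{1/10}-s^{1/8}\big)<0.
\end{equation*}
Thus $f\circ\gamma$, which starts at $s$, never exceeds $s$. The curve stays in $E_s$, and \eqref{eq.speed} holds on all of $[\sigma_0,\theta]$.

On $[0,\sigma_0]$, let $\gamma$ be a minimising geodesic from $x$ to $z$. By \eqref{eq.norm} and $S\geq0$, the first integrand in \eqref{eq.action} is at most $\frac12|\gamma'|^2+2f\tan^2\sigma$. Whatever the curvature along this geodesic, it therefore contributes at most
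\begin{equation*}
2\delta^2/\sigma_0+4s\sigma_0\tan^2\sigma_0=O(s^{-1/8})=o(1)
\end{equation*}
to the action. On $[\sigma_0,\theta]$, we use \eqref{eq.speed}, $S\leq6A\eps$ and $\int_0^\theta\cos^{-2}\sigma\,d\sigma=\tan\theta$. Altogether,
\begin{equation*}
\ell(\chi(\xi))\leq\cot\theta\,\act(\gamma)\leq(1+o(1))\,\frac{|\xi|^2}{4\sin^2\theta}+o(1).
\end{equation*}
The volume density of $\chi^*g$ is $1+o(1)$. Integrating $e^{-\ell}$ over the image of the ball $|\xi|\leq\eps^{-1/10}$ proves the claim.
\end{proof}

\begin{claim}\label{claim.rough}
We have $u\leq s/(20A)$ on $B(z,\delta)$.
\end{claim}

\begin{proof}
Suppose not. Following the usual point selection, let $x$ maximise $(2\delta-d(\cdot,z))^2\,u$ over $\overline B(z,2\delta)$, and set $d_0=2\delta-d(x,z)$ and $r=u(x)^{-1/2}$. Then
\begin{equation*}
\frac{d_0^2}{r^2}\geq\frac{\delta^2s}{20A}=\frac{\sqrt s}{5A}\geq4.
\end{equation*}
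Hence $r\leq d_0/2\leq\delta$, and $u\leq4r^{-2}$ on $B(x,r)$ by maximality. Since $d_0\leq2\delta$, the same inequality gives $s\leq80Ar^{-2}$, so $f\leq160Ar^{-2}$ on $B(x,r)$. Proposition \ref{prop.gap} with $\Lambda=4+160A$ now yields $\V(x,\theta)\leq1-\eta$, where $\eta>0$ depends only on $n$. For small $\eps$, this contradicts Claim \ref{claim.volume}.
\end{proof}

By Claim \ref{claim.rough}, the forward flow line of $\nabla f/|\nabla f|^2$ from $z$ has speed at most $\sqrt{2/s}$ while it remains in $B(z,\delta)$. It therefore reaches the level $\bar s=s+s^{1/4}$ inside this ball. As $z$ was arbitrary, Lemma \ref{lem.product} shows that $E_{\bar s}$ is the union of $E_s$ and these flow segments. In particular,
\begin{equation}\label{eq.layer}
E_{\bar s}\cap\{f\leq s\}=E_s,\qquad u\leq\frac{s}{20A}\quad\text{on }E_{\bar s}\cap\{f\geq s\}.
\end{equation}

\begin{claim}\label{claim.barrier}
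Let $q=\frac{s_0}{s+s_0}\,e^{(f-s)/2}$ and $w=h+q$. Then $u\leq2\eps w$ on $E_{\bar s}$.
\end{claim}

\begin{proof}
Using $\Delta_ff=\frac n2-f$, $|\nabla f|^2\leq f$ and $f\geq s_0\geq5n$, we compute
\begin{equation*}
\Delta_fh\leq\frac{f+2}{f+s_0}\,h\leq\Big(1-\frac h2\Big)h,\qquad\Delta_fq\leq\frac{n-f}{4}\,q\leq-\frac f5\,q.
\end{equation*}
Suppose that $u/w$ attains a positive maximum over the compact set $E_{\bar s}$ at a point with $s_0<f<\bar s$. At this point, \eqref{eq.u} gives
\begin{equation*}
1-Au\leq\frac{\Delta_fu}{u}\leq\frac{\Delta_fw}{w}.
\end{equation*}
If $f\leq s$, we use $\Delta_fw\leq(1-h/2)w$ to get $u\geq h/(2A)$, contradicting \eqref{eq.induction}. If $f\geq s$, then $q\geq w/2$, so $\Delta_fw\leq(1-s/10)w$. This gives $u\geq s/(10A)$, contradicting \eqref{eq.layer}.

It remains to bound $u/w$ on the boundary. The part where $f=s_0$ lies in $N$ and has $w\geq1/2$, so $u/w\leq2\eps$ there. Where $f=\bar s$, we have
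\begin{equation*}
\frac uw\leq\frac sq\leq\frac{2s^2}{s_0}\,e^{-s^{1/4}/2}\leq\frac2{s_0}\leq2\eps.\qedhere
\end{equation*}
\end{proof}

Finally, on $E_{s+1}\subseteq E_{\bar s}$ we have $q/h\leq(1+1/s)\sqrt e\leq2$. Claim \ref{claim.barrier} therefore gives $u\leq6\eps h$ on $E_{s+1}$, which completes the induction.
\end{proof}

\section{Proof of Theorem \ref{thm.annulus}}\label{sec.annulus}

\begin{proof}[Proof of Theorem \ref{thm.annulus}]
Fix $\eps=\min\{\eps_0(n),1/(12A)\}$ and put $s_0=\alpha^2/2$. We first check the hypotheses of Theorem \ref{thm.decay} for large $a_*$. Constants $C$ depend only on $n$ and $\Sigma$.

By scaling, $|\Rm(g_c)|\leq Ca^{-2}$ on $\cone_\Sigma(a,b)$. The difference $\Rm(\Phi^*g)-\Rm(g_c)$ is bounded by a multiple of $|\nabla^2\Phi^*g|+|\nabla\Phi^*g|^2$, so $u\leq Ca^{-2}\leq\eps$ on $\Omega$. In particular, $|\nabla f|^2=f-S>0$ on $V$. By Lemma \ref{lem.product}, the set $N=V\cap\{\sqrt2\,\alpha\leq\varrho\leq2\sqrt2\,\alpha\}$ is a component of $\{s_0\leq f\leq4s_0\}$.

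Let $y\in N$ satisfy $f(y)=2s_0$, that is, $\varrho(y)=2\alpha$. Then $B(y,\alpha)\subseteq V\subseteq\Omega$. Since $\Phi^*g\leq\frac32g_c$ and $M$ is complete, the $g_c$-ball of radius $\alpha/2$ about $\Phi^{-1}(y)$ lies in $\cone_\Sigma(a,b)$. Take $g_c$-normal coordinates on the concentric ball of radius $a_*/C$. By scaling and Definition \ref{def.near}, the coefficients of $\Phi^*g$ have first derivatives bounded by $C/a$, and their matrix at the origin has eigenvalues in $[\frac12,\frac32]$. A linear change of coordinates gives a chart $\chi$ centred at $y$ with $|\chi^*g-g_{\R^n}|\leq C|\xi|/a$. Hence $y$ is $\eps$-Euclidean for large $a_*$.

Theorem \ref{thm.decay} now gives \eqref{eq.decay} on $E$, so $S\leq1$ and $\nabla f\neq0$ there. By Lemma \ref{lem.product}, the union $V\cup E\cong\Gamma\times(\alpha^2/4,\infty)$ is a component of $\{\varrho>\alpha\}$. Its intersection with each set $\{f>s\}$ is non-empty and connected, and the sublevel sets of $f$ form a compact exhaustion of $M$. Thus $M$ is non-compact, and exactly one end $\e$ satisfies $\e(\{\varrho\leq\alpha\})=V\cup E$.

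It remains to construct the cone, which we do as in \cite[Section 2.2]{KW}. On the interior $E^\circ$ of $E$, consider $g_t=(1-t)\psi_t^*g$ and $F_t=(1-t)f\circ\psi_t$ for $0\leq t<1$. By \eqref{eq.norm},
\begin{equation*}
\partial_tF_t=-S\circ\psi_t=-(1-t)S(g_t).
\end{equation*}
Hence $f-1\leq F_t\leq f$, and \eqref{eq.decay} gives $|\Rm(g_t)|\leq6\eps s_0/F_t\leq1$. By Proposition \ref{prop.shi}, all derivatives of the curvature are locally bounded as $t\to1$. Consequently $g_t$ and $F_t$ converge in $C^\infty_{\mathrm{loc}}(E^\circ)$ to a metric $g_1=\lim_{\tau\to\infty}e^{-\tau}\varphi_\tau^*g$ and a function $F$. The vector field $X=\nabla^gf$ satisfies $\nabla^{g_t}F_t=X$ and $|X|_{g_t}^2=F_t-(1-t)S\circ\psi_t$. In the limit,
\begin{equation*}
\nabla^{g_1}F=X,\qquad|X|^2_{g_1}=F,\qquad\varphi_\tau^*g_1=e^\tau g_1\quad(\tau\geq0).
\end{equation*}
Therefore $\rr=2\sqrt F$ has unit $g_1$-gradient parallel to $X$, and $\rr\circ\varphi_\tau=e^{\tau/2}\rr$.

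The level set $\Sigma'=\{\rr=2\alpha\}=\{F=2s_0\}$ is compact and meets each flow line in $E^\circ$ exactly once, so it is connected. Give it the metric induced by $(2\alpha)^{-2}g_1$. The map $\Psi(\rr,p)=\varphi_{2\log(\rr/2\alpha)}(p)$ is then an isometry from $\cone_{\Sigma'}(2\alpha,\infty)$ onto $\e(\Sigma')=\{F>2s_0\}$ with the metric $g_1$. It turns $\varphi_\tau$ into dilation by $e^{\tau/2}$. After rescaling, the smooth convergence $e^{-\tau}\varphi_\tau^*g\to g_1$ on $\{3\alpha\leq\rr\leq4\alpha\}$ is precisely \eqref{eq.conical} for $\Psi$ and all $j$. Finally, $|\Psi^*g-g_c|$ is bounded, because $g$ and $g_1$ are both smooth up to $\Sigma'$. Hence $\e$ is asymptotically conical.
\end{proof}

\section{Counting asymptotically conical ends in the limit}\label{sec.limit}

\begin{proof}[Proof of Theorem \ref{thm.limit}]
We first observe that
\begin{equation}\label{eq.radial}
\varrho/\rr\to1\quad\text{uniformly as }\rr\to\infty
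\end{equation}
on every asymptotically conical end of $\X$. Indeed, \eqref{eq.conical} gives $|\Ric|\to0$ and $|\nabla^g_{\partial_\rr}\partial_\rr|=o(1/\rr)$. By \eqref{eq.shrinker}, the Hessian of $f$ is bounded for large $\rr$, so $|\nabla f|=O(\rr)$. Therefore
\begin{equation*}
\partial_\rr^2f=\nabla^2f(\partial_\rr,\partial_\rr)+df(\nabla^g_{\partial_\rr}\partial_\rr)\to\tfrac12,
\end{equation*}
and two integrations give \eqref{eq.radial}.

Now take finitely many distinct ends $\e_1,\dots,\e_k\in\mathcal E_c(\X)$, with data $K_j,\Sigma_j,\Phi_j$ as in Definition \ref{def.conical}. It suffices to show that $\#\mathcal E_c(M_i)\geq k$ for all large $i$.

Choose a compact set $K\supseteq\bigcup_jK_j$ such that the sets $\e_j(K)$ are pairwise disjoint. Since $S\geq0$ on $\reg$, the function $\varrho$ is $1$-Lipschitz and thus bounded on $K\cap\reg$. By \eqref{eq.radial}, the connected set $\Phi_j(\{\rr\geq a\})$ misses $K$ for large $a$. It meets $\e_j(K)$, because $\Phi_j(\{\rr\leq a\})$ is relatively compact in $\X$ and $\e_j(K)$ is not. Hence it lies in $\e_j(K)$.

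We can therefore fix $a\geq\max_ja_*(n,\Sigma_j)$ so large that the annuli $\Omega_j=\Phi_j(\cone_{\Sigma_j}(a,7a))$ have the following properties.
\begin{enumerate}
\item Their closures are disjoint compact subsets of $\reg$.
\item Each $\Omega_j$ is $C^2$-near to $\cone_{\Sigma_j}(a,7a)$ via $\Phi_j$.
\item We have $\varrho<2a$ on the inner boundary of $\Omega_j$, and $\varrho>6a$ on the outer one.
\end{enumerate}
By \eqref{eq.conv}, for large $i$ the disjoint annuli $\phi_i(\Omega_j)\subseteq M_i$ also satisfy Points 2 and 3, with $\phi_i\circ\Phi_j$ and $\varrho_i$ in place of $\Phi_j$ and $\varrho$. In particular, $\phi_i(\Omega_j)$ contains a point where $\varrho_i=4a$. The component $V_{ij}$ of $\{2a<\varrho_i<6a\}$ through this point misses the boundary of $\phi_i(\Omega_j)$, so it lies inside $\phi_i(\Omega_j)$.

Theorem \ref{thm.annulus}, with $b=7a$, $\alpha=2a$ and $\beta=6a$, gives an asymptotically conical end $\e_{ij}$ of $M_i$ such that $\e_{ij}(\{\varrho_i\leq2a\})$ contains $V_{ij}$ and no critical point of $f_i$. By Lemma \ref{lem.product},
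\begin{equation*}
V_{ij}=\e_{ij}(\{\varrho_i\leq2a\})\cap\{\varrho_i<6a\}.
\end{equation*}
The sets $V_{i1},\dots,V_{ik}$ are disjoint, so the ends $\e_{i1},\dots,\e_{ik}$ are distinct.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Bam} R.~Bamler, \emph{Convergence of Ricci flows with bounded scalar curvature}, Ann. of Math. 188 (2018).

\bibitem{BB} A.~Bertellotti and R.~Buzano, \emph{Ends of (singular) Ricci shrinkers}, arXiv preprint, July 2024.

\bibitem{CZ} H.-D.~Cao and D.~Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010).

\bibitem{Chen} B.-L.~Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009).

\bibitem{ChZ} L.~Cheng and Y.~Zhang, \emph{An $\epsilon$-regularity theorem for Perelman's reduced volume}, arXiv:2502.15219.

\bibitem{CCG1} B.~Chow et al., \emph{The Ricci flow: techniques and applications. Part I}, Math. Surveys Monogr. 135, AMS, 2007.

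\bibitem{CCG2} B.~Chow et al., \emph{The Ricci flow: techniques and applications. Part II}, Math. Surveys Monogr. 144, AMS, 2008.

\bibitem{EMT} J.~Enders, R.~M\"uller and P.~Topping, \emph{On Type-I singularities in Ricci flow}, Comm. Anal. Geom. 19 (2011).

\bibitem{HM} R.~Haslhofer and R.~M\"uller, \emph{A compactness theorem for complete Ricci shrinkers}, Geom. Funct. Anal. 21 (2011).

\bibitem{HY} W.~He and L.~Yan, \emph{Pseudolocality of $G_2$-Laplacian flow}, arXiv:2610.38408.

\bibitem{HP} S.~Huang and Z.~Peng, \emph{Local entropy and pseudolocality for complete Ricci flows}, arXiv:2612.05623.

\bibitem{KW} B.~Kotschwar and L.~Wang, \emph{Rigidity of asymptotically conical shrinking gradient Ricci solitons}, J. Differential Geom. 100 (2015).

\bibitem{LLW} H.~Li, Y.~Li and B.~Wang, \emph{On the structure of Ricci shrinkers}, J. Funct. Anal. 280 (2021).

\bibitem{LW1} Y.~Li and B.~Wang, \emph{Heat kernel on Ricci shrinkers}, Calc. Var. Partial Differential Equations 59 (2020).

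\bibitem{LW2} Y.~Li and B.~Wang, \emph{Heat kernel on Ricci shrinkers (II)}, arXiv:2301.08430.

\bibitem{MW} O.~Munteanu and J.~Wang, \emph{Conical structure for shrinking Ricci solitons}, J. Eur. Math. Soc. 19 (2017).

\bibitem{Ni} L.~Ni, \emph{Mean value theorems on manifolds}, Asian J. Math. 11 (2007).

\bibitem{Per} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Shi} W.-X.~Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989).

\bibitem{Yok} T.~Yokota, \emph{Perelman's reduced volume and a gap theorem for the Ricci flow}, Comm. Anal. Geom. 17 (2009).

\end{thebibliography}

\end{document}
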